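# An exact formula for the growth of free groups and rings in a finitely generated variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a nontrivial finite group or a nonzero finite, not necessarily associative, ring, and let $F_n$ be free of rank $n$ in $\operatorname{var}A$. We give an explicit formula for the integers $d,s$ such that $\log|F_n|\sim\gamma\, n^sd^n$. It involves only the normal subgroups (ideals) of $A$, their indices and their commutators (products). The potential $d$ is the order of a quotient of $A$, and $d,s$ are computable in polynomial time. Olshanskii's criterion for maximal growth is the case $d=|A|$. We also answer his two questions on central and split extensions.

## 1. Introduction

### Previous results

For a nontrivial finite group or ring $A$, let $F_n$ be the free object of rank $n$ in $\operatorname{var}A$. The *potential* of $A$ is
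$$\operatorname{pot}A=\limsup_{n\to\infty}\sqrt[n]{\log|F_n|}.$$
Birkhoff's bound gives $\operatorname{pot}A\le|A|$. For nilpotent groups, $\log|F_n|$ grows polynomially (Higman [Hi]).

Olshanskii [O, Theorems 1 and 2] proved that $\operatorname{pot}A=|A|$ if and only if $A$ is monolithic with non-abelian monolith. In that case $\log|F_n|=\Theta(|A|^n)$. Otherwise he bounded $\operatorname{pot}A$ from above by a proper divisor of $|A|$. He also posed five questions.

Xue, Yang and Yao [XYY] answered Questions 1–3. They proved that for a finite group, $\log|F_n|$ eventually equals a finite sum $\sum_j p_j(n)j^n$, with polynomials $p_j$ and positive integers $j$. Hence $\log|F_n|\sim\gamma n^sd^n$ for some integers $d,s$ and some $\gamma>0$. Their $d$ and $s$ come from automata whose existence follows from a well-quasi-ordering argument. This does not express $d$ or $s$ in terms of the structure of the group, and it gives no procedure for finding them.

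We determine both integers, for groups and for rings.

### The formula

An *$\Omega$-ring* is an abelian group with a finite set $\Omega$ of operations of positive arities, each additive in every argument. This includes nonassociative rings, and also algebras over finite fields, with the scalars as unary operations. A *structure* means a group or an $\Omega$-ring. When treating both at once, we write groups additively and call normal subgroups *ideals*.

Let $K_1,\dots,K_r$ be ideals of a finite structure $B$. Define an ideal $\mu(K_1,\dots,K_r)$ as follows.

* In all cases, $\mu(K_1)=K_1$.
* In a group, $\mu(K_1,K_2)$ is the commutator subgroup of $K_1$ and $K_2$, and $\mu$ is trivial for $r\ge3$.
* In an $\Omega$-ring, for $r\ge2$, it is the ideal generated by all $\omega(k_{\sigma(1)},\dots,k_{\sigma(r)})$, where $\omega\in\Omega$ is $r$-ary, $k_i\in K_i$, and $\sigma$ is a permutation.

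Put $[K,L]=\sum_{r\ge2}\mu(K,L,B,\dots,B)$, the $r$-th term having $r$ arguments. In a group this is the usual commutator. In a ring it is the ideal generated by $KL+LK$.

A nonzero ideal $X$ is *irreducible* if the sum $X_*$ of all ideals of $B$ properly contained in $X$ is different from $X$. Let $c(X)$ be the largest ideal $D$ with $[X,D]\le X_*$. Thus $c(X)$ is the centralizer of the chief factor $X/X_*$.

**Definition.** A *tree* $T$ in $B$ consists, recursively, of an irreducible ideal $\operatorname{rt}T$, its *root*, and a list of trees $T_1,\dots,T_r$ with $r\ge0$, its *branches*. If $r\geq1$, we require
$$\operatorname{rt}T\le\mu(\operatorname{rt}T_1,\dots,\operatorname{rt}T_r).$$

So $T$ is a finite rooted tree whose vertices are labelled by irreducible ideals, with repetitions allowed. Its *leaves* are the vertices without branches. Let $c(T)$ be the intersection of the ideals $c(X)$ over all labels $X$. Call a leaf *marked* if its label is contained in $c(T)$. Put
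$$d(T)=|B:c(T)|,\qquad s(T)=\text{the number of marked leaves of }T.$$

For $B\neq 0$, let $(d(B),s(B))$ be the lexicographic maximum of $(d(T),s(T))$ over all trees in $B$. It exists by Lemma 1 below.

**Theorem A.** *Let $A$ be a nontrivial finite group or $\Omega$-ring. There is a constant $\gamma>0$ such that*
$$\log|F_n|\sim\gamma\, n^{s(A)}d(A)^n .$$
*In particular, $\operatorname{pot}A=d(A)$.*

For example, the normal subgroups of $GL_2(3)$ form a chain $1<Z<Q_8<SL_2(3)<GL_2(3)$. The smallest centralizer is $c(Q_8)=Q_8$, of index $6$. The tree with root $Z=[Q_8,Q_8]$ and two leaves $Q_8$ has two marked leaves. Three leaves inside $Q_8$ are impossible because $Q_8$ has class $2$. Hence $\log|F_n|\sim\gamma n^26^n$.

The main new assertion is the estimate $\log|F_n|=\Theta(n^{s(A)}d(A)^n)$, whose proof in Sections 2–4 is self-contained. We use [XYY] and [SS] only for the existence of $\gamma$, which we do not compute.

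### Consequences

**Corollary B.** *Let $A$ be as in Theorem A.*

1. *$\operatorname{pot}A$ is the order of a quotient of $A$. In particular, it divides $|A|$.*
2. *$\operatorname{pot}A=|A|$ if and only if $A$ has a unique minimal ideal $M$ and $[M,M]\ne0$. In that case $s(A)=0$.*
3. *For groups and rings, $d(A)$ and $s(A)$ are computable from the operation tables in time polynomial in $|A|$.*

Part 2 recovers both main theorems of [O] and proves the extension to $\Omega$-rings anticipated there.

A finite group is *critical* if it is not in the variety generated by its proper sections. Write $\operatorname{Fit}(G)$ for the Fitting subgroup.

**Theorem C.** *If $G\neq1$ is a critical group, then $\operatorname{pot}G=|G:\operatorname{Fit}(G)|$. For every finite group $G\ne1$,*
$$\operatorname{pot}G=\max\{|H:\operatorname{Fit}(H)|:\ H\text{ is a critical section of }G\}.$$

Question 4 of [O] asks whether factoring out a proper central ideal preserves the potential. Question 5 asks whether, for an abelian ideal $N$, the split extension $N\rtimes(A/N)$ has the same potential as $A$.

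**Theorem D.** *In parts 1 and 2, let $A$ be finite and let $Z\ne A$ be an ideal with $[Z,A]=0$.*

1. *If $A$ is a group, a Lie ring or an associative ring, then $\operatorname{pot}(A/Z)=\operatorname{pot}A$ and $s(A)-1\le s(A/Z)\le s(A)$.*
2. *If $A$ is an arbitrary ring, then $\operatorname{pot}A\le(\operatorname{pot}(A/Z))^2$. For every prime $p$ there is an example with $\operatorname{pot}A=p^2$ and $\operatorname{pot}(A/Z)=p$.*
3. *Question 5 has a negative answer for groups and for rings.*

The shape of our formula was suggested by the formulas for the codimension exponent in characteristic zero, due to Giambruno and Zaicev [GZ] for associative algebras and to Zaicev [Za] for Lie algebras. Irreducible ideals and centralizers of chief factors are standard tools of commutator theory [FM].

## 2. Ideals and trees

Logarithms are to base $2$. We use the following elementary facts without further comment.

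* The ideal lattice of a finite structure is modular.
* Every ideal is the sum of the irreducible ideals it contains. An irreducible ideal $X$ is generated by any element of $X\setminus X_*$.
* The products $\mu$ and $[\ ,\ ]$ are symmetric, distribute over sums, are contained in each of their arguments, and are preserved by surjective homomorphisms.

In particular, the root of a tree is contained in all its labels. Fix $\rho\ge2$ bounding the arities of the operations. Every vertex of a tree then has at most $\rho$ branches.

**Lemma 1.** *If the ideal lattice of $B$ has length $\ell$, then $s(T)\le\rho^{\ell}$ for every tree $T$ in $B$.*

*Proof.* Call a vertex a *fork* if at least two of its branches contain leaves that are marked in $T$. Let $X,Y$ be the roots of two such branches. Then $Y\le c(T)\le c(X)$, so the label of the fork is contained in $[X,Y]\le X_*$.

Thus, along the path from a marked leaf to the root, the labels decrease weakly, and they decrease strictly at every fork. Each such path has at most $\ell$ forks, which gives the bound. ∎

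**Lemma 2.** *Let $\pi:B\to B'$ be a surjective homomorphism of finite structures.*

(a) *If $K$ is an ideal of $B$ and $X'\le\pi(K)$ is irreducible, then $X'=\pi(X)$ for some irreducible $X\le K$.*

(b) *Let $T$ be a tree in $B$ with $\pi(\operatorname{rt}T)\ne0$. Applying $\pi$ to the labels gives a tree $\pi T$ in $B'$, and*
$$c(T)=\pi^{-1}(c(\pi T)),\qquad d(T)=d(\pi T),\qquad s(T)=s(\pi T).$$

*Proof.* (a) The ideal $K\cap\pi^{-1}(X')$ maps onto $X'$. Choose $X\le K$ minimal with image $X'$. Every smaller ideal maps into $X'_*$, so $X$ is irreducible.

(b) Every label $X$ has $\pi(X)\neq0$, so $X\cap\ker\pi\le X_*$. Hence $\pi(X)$ is irreducible and $\pi(X)_*=\pi(X_*)$. It follows that $\pi T$ is a tree. For an ideal $D$ of $B$,
$$[\pi(X),\pi(D)]\le\pi(X_*)\iff [X,D]\le X\cap(X_*+\ker\pi)=X_*.$$
So $c(X)=\pi^{-1}(c(\pi(X)))$, and the three equalities follow. ∎

For ideals $K,D$, let $\lambda_D(K)$ be the sum of all irreducible ideals $X\le K$ with $c(X)=D$.

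**Lemma 3.** *Let $K,L,D$ be ideals of a finite structure.*

(a) *$\lambda_D(K+L)=\lambda_D(K)+\lambda_D(L)$.*

(b) *There is an ideal $N\le\lambda_D(K)$, generated as an ideal by at most $\log|K+L:L|$ elements, such that $\lambda_D(K)\le N+\lambda_D(L)$.*

*Proof.* We first show that, for irreducible $X$ with $c(X)=D$,
$$X\le K+L\ \Longrightarrow\ X\le\lambda_D(K)+L.\tag{1}$$
Suppose this fails. Put $V=\lambda_D(K)+L+X_*$ and $U=V+X$. By modularity $X\cap V=X_*$, so $U$ covers $V$. Since $L\le U\le K+L$, we have $U=(U\cap K)+L$. Hence $U\cap K\not\le V$.

Choose an ideal $Y\le U\cap K$ minimal with $Y\not\le V$. Then $Y$ is irreducible, $Y\cap V=Y_*$ and $Y+V=U$. For any ideal $E$,
$$[X,E]\le X_*\iff[U,E]\le V\iff[Y,E]\le Y_*.$$
So $c(Y)=D$, and $Y\le\lambda_D(K)\le V$. This contradiction proves (1). Applying (1) twice gives (a).

For (b), choose irreducible ideals $X_1,X_2,\ldots\le K$ with $c(X_j)=D$ and $X_j\not\le L+X_1+\dots+X_{j-1}$, for as long as possible. There are at most $\log|K+L:L|$ steps. Let $N=\sum_j X_j$. Every irreducible $X\le K$ with $c(X)=D$ lies in $L+N$, and therefore in $\lambda_D(L)+N$ by (1). ∎

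Now fix a nontrivial finite structure $A$ and put $\kappa=|F_{|A|+1}|$.

**Lemma 4.** *Let $B\in\operatorname{var}A$ be finite. Let $C,K,L$ be ideals of $B$ with $|B:C|\le|A|$ and $[K,C]\le L$. If $(K+L)/L$ is generated by $j$ elements as an ideal of $B/L$, then $|K+L:L|\le\kappa^j$.*

*Proof.* We may assume $L=0$. For $u\in K$, let $H$ be the substructure generated by $u$ and a set of coset representatives of $C$. Then $|H|\le\kappa$. Since $B=H+C$ and $[K,C]=0$, the ideal $H\cap K$ of $H$ is an ideal of $B$. So $u$ generates an ideal of order at most $\kappa$. Finally, $K$ is a sum of $j$ such ideals. ∎

### Polynomial functions

Identify $F_n$ with the substructure of $A^{A^n}$ generated by the coordinate functions $x_1,\dots,x_n$. Let $P_n$ be generated by these functions and the constants. Then
$$|F_n|\le|P_n|\le|F_{n+|A|}|.\tag{2}$$
So it suffices to prove the $\Theta$-estimate for $P_n$.

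For $b\in A^n$, let $e_b:P_n\to A$ be evaluation at $b$. It is surjective. Its kernel is generated as an ideal by the $n$ elements $x_i-b_i$, since modulo these every element of $P_n$ is a constant.

## 3. The lower bound

**Proposition 5.** *Let $T$ be a tree in $A$, and put $d=d(T)$ and $s=s(T)$. For $n\ge \max(s,1)$,*
$$\log|P_n|\ge\binom ns d^n.$$

*Proof.* Put $I=c(T)$. Choose generators $a_1,\dots,a_s\in I$ for the labels of the marked leaves. For $S=\{i_1<\dots<i_s\}\subseteq\{1,\dots,n\}$, let $b_S\in I^n$ have $a_j$ in position $i_j$ and $0$ elsewhere.

Using Lemma 2(a), lift $T$ along $e_{b_S}$ to a tree $T_S$ in $P_n$, starting from the leaves:

* Lift the $j$-th marked leaf inside the ideal generated by $x_{i_j}$.
* Lift the other leaves inside $P_n$.
* Lift each remaining label inside the $\mu$-product of the already lifted roots of its branches.

Choose $f_S\in\operatorname{rt}T_S$ with $f_S(b_S)\ne0$. This function has two vanishing properties.

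First, $f_S(y)=0$ whenever $y_i=0$ for some $i\in S$, because $f_S$ lies in the ideal generated by $x_i$. In particular, $f_S(b_{S'})=0$ for every $s$-element set $S'\ne S$.

Second, $f_S$ vanishes outside $I^n$. Indeed, suppose $f_S(y)\ne0$. Lemma 2(b), applied to $e_y$ and to $e_{b_S}$, gives
$$\ker e_y\le c(T_S)=e_{b_S}^{-1}(I).$$
Since $x_i-y_i\in\ker e_y$, we obtain $(b_S)_i-y_i\in I$. Hence $y_i\in I$ for all $i$.

Let $Q$ be a set of coset representatives of $I$ in $A$. For $t\in Q^n$, define $f_{S,t}\in P_n$ by $f_{S,t}(x)=f_S(x-t)$. By the two properties,
$$f_{S,t}(b_{S'}+t')\ne0\iff(S,t)=(S',t').$$
There are $\binom ns d^n$ of these functions. The sums of their subsets, taken in a fixed order, are pairwise distinct. ∎

## 4. The upper bound

We decompose $P_n$ according to the centralizers of its own trees. There are exponentially many such centralizers, and the next proposition shows that each contributes only polynomially to $\log|P_n|$.

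For an ideal $C$ of a finite structure $B$, let $R_C$ be the sum of the roots of all trees with $c(T)\le C$. Let $R_C^-$ be the sum of the roots of all trees with $c(T)<C$.

**Proposition 6.** *Let $B\in\operatorname{var}A$ be finite. Let $C$ be an ideal of index at most $|A|$, generated as an ideal by at most $m$ elements, where $m\ge1$. Suppose that $s(T)\le t$ for every tree in $B$ with $c(T)=C$. Then*
$$\log|R_C:R_C^-|=O(m^t),$$
*with a constant depending only on $A$ and $t$.*

*Proof.* **Step 1: a filtration.** If $C\le c(T)$, let the *weight* $w(T)$ be the number of leaves of $T$ whose labels lie in $C$. Otherwise put $w(T)=\infty$. For an ideal $E\ge C$ and an integer $k\ge0$, define
$$R(E,k)=\sum_{c(T)\le E,\ w(T)\ge k}\operatorname{rt}T,\qquad S(E,k)=\sum_{c(T)=E,\ w(T)=k}\operatorname{rt}T.$$
Both $S(E,k)$ and $R(E,k+1)$ lie in $R(E,k)$. One-vertex trees show that $R(B,0)=B$ and $C\le R(B,1)$.

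Given trees $T_1,\dots,T_r$, each irreducible $X\le\mu(\operatorname{rt}T_1,\dots,\operatorname{rt}T_r)$ is the root of a tree with these branches. That tree has centralizer $c(X)\cap\bigcap_i c(T_i)$ and weight at least $\sum_i w(T_i)$. Distributivity therefore gives
$$\mu\big(R(E_1,k_1),\dots,R(E_r,k_r)\big)\le R\Big(\bigcap_iE_i,\ \sum_ik_i\Big).\tag{3}$$
In particular,
$$[R(E,k),C]\le R(E,k+1).\tag{4}$$
The same construction with $r=1$, together with Lemma 3(a), gives
$$\lambda_D(R(E,k))\le R(E\cap D,k)\qquad\text{for }D\ge C.\tag{5}$$

**Step 2: the size of the layers.** We claim that
$$\log|S(E,k)+R(E,k+1):R(E,k+1)|=O(m^k),\tag{6}$$
with a constant depending only on $A$ and $k$. We use induction on $k+|B:E|$.

Call $(c(T),w(T))$ the *type* of $T$. If a branch of $T$ has the same type as $T$, we may replace $T$ by that branch, whose root contains $\operatorname{rt}T$. So $S(E,k)$ is the sum of the roots of those trees of type $(E,k)$ that have no branch of type $(E,k)$.

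Sort these trees into classes according to the ideal $D=c(\operatorname{rt}T)$ and the list $(E_1,k_1),\dots,(E_r,k_r)$ of the types of their branches. Here $r\le\rho$, the ideals $D,E_i$ contain $C$, and $k_i\le k$. The number of classes is therefore bounded in terms of $A$ and $k$. It suffices to prove the bound (6) for the sum of the roots in one class.

Fix a class, and define ideals $E_0$ and $K$ as follows.

* If $r=0$, then $k\in\{0,1\}$. Put $E_0=B$. Put $K=B$ if $k=0$, and $K=C$ if $k=1$.
* If $r\ge1$, then $k=\sum_i k_i$. Put $E_0=\bigcap_{i=1}^r E_i$ and $K=\mu(S(E_1,k_1),\dots,S(E_r,k_r))$.

In both cases $E=E_0\cap D$ and $K\le R(E_0,k)$, and all roots in the class lie in $\lambda_D(K)$. Put $L=R(E_0,k+1)$. By (4), $[K,C]\le L$. We show that
$$\log|K+L:L|=O(m^k).\tag{7}$$

For $r=0$ and $k=0$, this holds because $C\le L$. For $r=0$ and $k=1$, it follows from Lemma 4.

Let $r\ge1$. We have $E_i\ge E$, $k_i\le k$ and $(E_i,k_i)\ne(E,k)$, so the induction hypothesis applies to $(E_i,k_i)$. A finite group $H$ is generated by at most $\log|H|$ elements. Hence $S(E_i,k_i)$ is generated *as a group* by its intersection with $R(E_i,k_i+1)$ and a set $U_i$ of $O(m^{k_i})$ elements.

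By (3), replacing the $i$-th argument in the definition of $K$ by $R(E_i,k_i+1)$ gives an ideal contained in $L$. It follows that $(K+L)/L$ is generated as an ideal by the images of the following elements:

* for $r=1$, the elements of $U_1$;
* for an $\Omega$-ring and $r\ge2$, the elements $\omega(u_{\sigma(1)},\dots,u_{\sigma(r)})$ with $u_i\in U_i$, by additivity of the operations;
* for a group and $r=2$, the commutators $[u_1,u_2]$ with $u_i\in U_i$, since two subgroups commute when their generators do.

In each case there are $O(m^{k_1}\cdots m^{k_r})=O(m^k)$ generators. Lemma 4 now gives (7).

By (7) and Lemma 3(b), there is an ideal $N\le\lambda_D(K)$ with $O(m^k)$ ideal generators such that $\lambda_D(K)\le N+\lambda_D(L)$. By (5),
$$N\le R(E,k),\qquad\lambda_D(L)\le R(E,k+1).$$
So all roots in the class lie in $N+R(E,k+1)$. By (4), $[N,C]\le R(E,k+1)$, and Lemma 4 gives
$$\log|N+R(E,k+1):R(E,k+1)|=O(m^k).$$
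This proves (6).

**Step 3: conclusion.** A tree of finite weight with $c(T)\le C$ has $c(T)=C$ and $w(T)=s(T)$. Consequently
$$R(C,0)=R_C,\qquad R(C,k)=S(C,k)+R(C,k+1),\qquad R(C,t+1)=R_C^-.$$
Sum (6) with $E=C$ over $0\le k\le t$. ∎

**Proposition 7.** $\log|P_n|=O(n^{s(A)}d(A)^n)$.

*Proof.* Let $\mathcal I$ be the set of centralizers of trees in $A$. For $I\in\mathcal I$, let $s_I$ be the maximum of $s(T)$ over the trees in $A$ with $c(T)=I$.

Let $C$ be the centralizer of a tree in $P_n$. Among the trees with centralizer $C$, choose $T$ with $s(T)$ maximal. Choose $b\in A^n$ with $e_b(\operatorname{rt}T)\ne0$, and put $I=c(e_bT)\in\mathcal I$. Lemma 2(b) gives
$$C=e_b^{-1}(I),\qquad s(T)\le s_I.$$
Thus $C$ has index at most $|A|$, and it is generated as an ideal by the elements $x_i-b_i$ and the constants in $I$. Proposition 6 with $m=n+|A|$ gives $\log|R_C:R_C^-|=O(n^{s_I})$.

The ideal $e_b^{-1}(I)$ depends only on $I$ and on $b$ modulo $I^n$. So each $I$ accounts for at most $|A:I|^n$ ideals $C$.

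List all centralizers of trees in $P_n$ as $C_1,\dots,C_h$, in order of nondecreasing size. Then $R_{C_j}^-\le\sum_{i<j}R_{C_i}$. Also $\sum_jR_{C_j}=P_n$, since every irreducible ideal is the root of a tree. Hence
$$\log|P_n|\le\sum_j\log|R_{C_j}:R_{C_j}^-|=O\Big(\sum_{I\in\mathcal I}n^{s_I}|A:I|^n\Big)=O(n^{s(A)}d(A)^n).\qquad∎$$

## 5. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Propositions 5 and 7 and the inequalities (2) give
$$\log|F_n|=\Theta(n^{s(A)}d(A)^n).\tag{8}$$
It remains to see that $\log|F_n|$ is eventually a finite sum $\sum_jp_j(n)j^n$, with real polynomials $p_j$ and positive integers $j$. Such a sum is asymptotic to its leading term, and (8) identifies the base and the degree of that term. For groups, the required statement is [XYY, Theorem 1.2].

For $\Omega$-rings we use a theorem of Sam and Snowden [SS, §8.1]. Let $\mathrm{FS}$ be the category of nonempty finite sets and surjections, and write $[n]=\{1,\dots,n\}$. If $M$ is a finitely generated contravariant functor from $\mathrm{FS}$ to vector spaces over a field, then $\sum_n\dim M([n])\,z^n$ is a rational function whose denominator is a product of factors $1-jz$ with positive integers $j$. So $\dim M([n])$ eventually has the required form.

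Put $M([n])=\operatorname{Hom}_{\mathbb Z}(F_n,\mathbb Q/\mathbb Z)$, a group of order $|F_n|$. Identification of variables makes $M$ a contravariant functor from $\mathrm{FS}$ to abelian groups. Since $F_n\le A^{A^n}$, the group $M([n])$ is generated by the characters $f\mapsto\chi(f(b))$, where $b\in A^n$ and $\chi$ is a character of $(A,+)$. A tuple $b$ has at most $|A|$ distinct entries, so each of these characters comes from rank at most $|A|$. Thus $M$ is finitely generated.

Write $|A|=q_1\cdots q_h$ with primes $q_i$, and put $M_i=q_1\cdots q_iM$. Then $M_0=M$ and $M_h=0$. Each $M_{i-1}/M_i$ is a homomorphic image of $M$ killed by $q_i$, so the theorem of Sam and Snowden applies to it. Summing the dimensions with weights $\log q_i$ gives the required form for $\log|F_n|$. ∎

**Proof of Corollary B.** Part 1 is immediate from the definition of $d(A)$.

For part 2, suppose $M$ is the unique minimal ideal and $[M,M]\ne0$. Then $M\not\le c(M)$, so $c(M)=0$ and $d(A)=|A|$. A tree with zero centralizer has no marked leaves, so $s(A)=0$.

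Conversely, suppose $c(T)=0$, and let $M$ be any minimal ideal. Some label $X$ of $T$ has $[X,M]\not\le X_*$. Then $X=[X,M]\le M$, so $M=X=[M,M]$. Since $0\neq\operatorname{rt}T\le X$, we get $M=\operatorname{rt}T$. Hence $M$ is unique.

For part 3, let $\ell\le\log|A|$ be the length of the ideal lattice. There are at most $|A|$ principal ideals. From them one computes the irreducible ideals, their pairwise products and their centralizers in polynomial time. Perspective chief factors have the same centralizer, as in the proof of Lemma 3. By the Jordan–Hölder theorem there are therefore at most $\ell$ distinct ideals $c(X)$. They have at most $2^\ell\le|A|$ intersections.

For each such intersection $I$, consider the triples
$$(\operatorname{rt}T,\ c(T),\ \text{the number of leaves of $T$ with label in }I)$$
arising from trees with $c(T)\ge I$. By Lemma 1 the last entry is at most $|A|$, so there are $O(|A|^3)$ triples. The triple of a tree with branches is determined by its root and the triples of its branches. We can therefore find all triples in polynomial time, by starting from the one-vertex trees and closing under the constructions with one or two branches. The triples with $c(T)=I$, as $I$ varies, determine $d(A)$ and $s(A)$. ∎

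## 6. Proof of Theorem C

In this section groups are written multiplicatively. We use three classical facts about a finite group $G$.

* $\operatorname{Fit}(G)$ centralizes every chief factor [Hu, III.4].
* (Gaschütz.) $\operatorname{Fit}(G)/\Phi(G)$ is the product of the abelian minimal normal subgroups of $G/\Phi(G)$, and it has a complement in $G/\Phi(G)$ [Hu, III.4].
* (Oates–Powell.) Suppose $G$ is critical and $G=LX_1\cdots X_m$, where $L$ is a subgroup, the $X_i$ are normal, and no $X_i$ can be omitted. Then the left-normed commutator $[X_{\sigma(1)},\dots,X_{\sigma(m)}]$ is nontrivial for some permutation $\sigma$ ([OP, Lemma 2.4.2]; [Ne, 51.37]).

Let $G\neq 1$ be critical. The first fact gives $d(G)\le|G:\operatorname{Fit}(G)|$. We construct a tree with centralizer contained in $\operatorname{Fit}(G)$.

Write the socle of $\bar G=G/\Phi(G)$ as $\Sigma=M_1\times\dots\times M_m$, with the $M_i$ minimal normal in $\bar G$. Then $V=\operatorname{Fit}(G)/\Phi(G)$ is the centre of $\Sigma$. Let $K$ be a complement to $V$.

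The subgroup $C_K(\Sigma)$ is normal in $\bar G=VK$ and meets $\Sigma$ trivially. So it is trivial, and $C_{\bar G}(\Sigma)=V$. By Lemma 2, the $M_i$ lift to irreducible normal subgroups $X_i$ of $G$, and
$$\bigcap_i c(X_i)=\operatorname{Fit}(G).\tag{9}$$

Choose $\bar L\le K$ minimal with $\bar L\Sigma=\bar G$. By minimality, $\bar L\cap\Sigma\le\Phi(\bar L)$, so $\bar L\cap\Sigma$ is nilpotent. Suppose $\bar L\prod_{j\ne i}M_j=\bar G$ for some $i$. Then $\bar L\cap\Sigma$ projects onto $M_i$, so $M_i$ is abelian. But $\bar L\cap\Sigma$ lies in $K\cap\Sigma\cong\Sigma/V$, which is perfect and so projects trivially to $M_i$. This is a contradiction.

Let $L$ be the preimage of $\bar L$ in $G$. We have shown that $G=LX_1\cdots X_m$ and that no $X_i$ can be omitted. After renumbering, $[X_1,\dots,X_m]\ne1$.

Put $W_1=X_1$. By distributivity we can successively choose irreducible $W_j\le[W_{j-1},X_j]$, for $2\le j\le m$, with $[W_j,X_{j+1},\dots,X_m]\ne1$. These subgroups form a tree with leaves $X_1,\dots,X_m$ and root $W_m$. By (9), its centralizer lies in $\operatorname{Fit}(G)$. This proves the first assertion.

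For arbitrary $G\neq1$, induction on the order shows that $\operatorname{var}G$ is generated by the critical sections of $G$. So $F_n$ is a subdirect product of the rank $n$ free groups of the varieties of these sections. Hence $\operatorname{pot}G$ is the maximum of their potentials, as in [O, Lemma 3]. ∎

## 7. Proof of Theorem D

### Part 1

The ideals of a group, a Lie ring or an associative ring satisfy
$$[X,[Y,W]]\le[[X,Y],W]+[[X,W],Y].\tag{10}$$
This follows from the three subgroups lemma, the Jacobi identity and associativity, respectively. We use it to move the root of a tree out of $Z$.

**Claim.** *Let $T',T''$ be trees whose roots $X,Y$ satisfy $[X,Y]\ne0$. There is a tree $T^*$ with $\operatorname{rt}T^*\not\le Z$ and $c(T^*)\le c(T')\cap c(T'')$, whose leaves are those of $T'$ and $T''$ with at most one omitted.*

We use induction on the number of vertices of $T''$. If $[X,Y]\not\le Z$, take $T'$ and $T''$ as the branches of $T^*$. As its root take an irreducible ideal in $[X,Y]$ not contained in $Z$.

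Suppose $[X,Y]\le Z$. Choose an ideal $W\le X$ minimal with $[W,Y]\ne0$. Then $W$ is irreducible, $[W_*,Y]=0$ and $W\not\le Z$. Put $D=c(W)$. If $D\not\le c(Y)$, then $[Y,D]=Y$, and (10) gives
$$[W,Y]=[W,[Y,D]]\le[[W,Y],D]+[[W,D],Y]\le[Z,D]+[W_*,Y]=0.$$
This is a contradiction, so $c(W)\le c(Y)$.

Let $T_1$ have root $W$ and the single branch $T'$. Then $c(T_1)\le c(T')\cap c(Y)$. There are three cases.

* If $T''$ has no branches, take $T^*=T_1$.
* If $T''$ has one branch $T_2$, apply induction to $T_1$ and $T_2$.
* If $T''$ has branches $T_2,T_3$ with roots $Y_2,Y_3$, then $[W,[Y_2,Y_3]]\ne0$. By (10) we may assume $[[W,Y_2],Y_3]\ne0$. Choose an irreducible $W'\le[W,Y_2]$ with $[W',Y_3]\ne0$. Let $T_4$ have root $W'$ and branches $T_1,T_2$. Apply induction to $T_4$ and $T_3$.

This proves the Claim.

Since $A/Z\in\operatorname{var}A$, Theorem A gives $(d(A/Z),s(A/Z))\le(d(A),s(A))$ lexicographically. By Lemma 2(b), it now suffices to find a tree $T^*$ with
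$$\operatorname{rt}T^*\not\le Z,\qquad d(T^*)=d(A),\qquad s(T^*)\ge s(A)-1.$$

Choose a tree $T$ attaining $(d(A),s(A))$ with as few vertices as possible. If $\operatorname{rt}T\not\le Z$, take $T^*=T$. Otherwise $c(\operatorname{rt}T)=A$, and by minimality $T$ does not have exactly one branch.

If $T$ has no branches, then $(d(A),s(A))=(1,1)$, and any one-vertex tree whose root is not in $Z$ will do. If $T$ has two branches, apply the Claim to them. It gives $c(T^*)\le c(T)$, and equality holds by maximality of $d(T)$. Hence at most one marked leaf is lost. ∎

### Part 2

We may assume $d(A)>1$. Choose a tree $T$ with $d(T)=d(A)$ and as few vertices as possible. If $\operatorname{rt}T\not\le Z$, Lemma 2(b) gives $d(A)\le d(A/Z)$.

Otherwise $c(\operatorname{rt}T)=A$, and $T$ has two branches $T',T''$. Their roots have nonzero product, so neither lies in $Z$. By Lemma 2(b),
$$d(A)=|A:c(T')\cap c(T'')|\le d(T')\,d(T'')\le d(A/Z)^2.$$

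For the example, let $A$ have basis $e,f,z$ over $\mathbb F_p$, with
$$e^2=e,\qquad f^2=f,\qquad ef=fe=z,\qquad zA=Az=0.$$
Put $Z=\langle z\rangle$, $X=\langle e,z\rangle$ and $Y=\langle f,z\rangle$. These ideals are irreducible, with $X_*=Y_*=Z$. We have $c(X)=Y$, $c(Y)=X$ and $[X,Y]=Z$.

The tree with root $Z$ and leaves $X,Y$ has centralizer $Z$. Every centralizer contains $Z$, so $\operatorname{pot}A=p^2$. On the other hand, $A/Z\cong\mathbb F_p\times\mathbb F_p$ generates $\operatorname{var}\mathbb F_p$, so it has potential $p$. ∎

### Part 3

For rings, take the preceding example with $N=Z$. The split extension is $Z\times\mathbb F_p\times\mathbb F_p$, whose potential is $p$ rather than $p^2$.

For groups, let $G$ be the group of upper triangular $3\times3$ matrices over $\mathbb F_3$ with diagonal $(\pm1,1,\pm1)$. It has order $108$. Put
$$N=\{1+ce_{13}\},\qquad X=\{1+ae_{12}+ce_{13}\},\qquad Y=\{1+be_{23}+ce_{13}\},$$
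where $a,b,c$ range over $\mathbb F_3$. These are irreducible normal subgroups, and $X_*=Y_*=[X,Y]=N$.

The subgroup $c(X)$ consists of the matrices whose first diagonal entry is $1$, and $c(Y)$ of those whose last diagonal entry is $1$. The tree with root $N$ and leaves $X,Y$ therefore gives $\operatorname{pot}G\ge4$.

The split extension $N\rtimes(G/N)$ is $\mathbb F_3^3\rtimes\{\pm1\}^2$, where $\{\pm1\}^2$ acts on the three coordinates by its three nontrivial characters. This group embeds in $S_3^3$, so its potential is at most $\operatorname{pot}S_3=2$. ∎

## References

[FM] R. Freese, R. McKenzie, *Commutator Theory for Congruence Modular Varieties*, Cambridge University Press, 1987.

[GZ] A. Giambruno, M. Zaicev, On codimension growth of finitely generated associative algebras, *Adv. Math.* 140 (1998), 145–155.

[Hi] G. Higman, The orders of relatively free groups, in *Proc. Internat. Conf. Theory of Groups (Canberra, 1965)*, Gordon and Breach, 1967, 153–165.

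[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[Ne] H. Neumann, *Varieties of Groups*, Springer, 1967.

[O] A. Olshanskii, Finite groups and rings generating varieties of rapid growth, arXiv:2606.04577 (2026).

[OP] S. Oates, M. B. Powell, Identical relations in finite groups, *J. Algebra* 1 (1964), 11–39.

[SS] S. V. Sam, A. Snowden, Gröbner methods for representations of combinatorial categories, *J. Amer. Math. Soc.* 30 (2017), 159–203.

[XYY] G. Xue, J. Yang, R. Yao, The logarithmic free spectrum of a finite group, arXiv:2612.13383 (2026).

[Za] M. V. Zaicev, Integrality of exponents of codimension growth of finite-dimensional Lie algebras, *Izv. Math.* 66 (2002), 463–487.
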